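# First-Order Transition and Sublimation of the Mobile Potts Model on the Cubic Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium of $q$-state Potts spins that share the simple cubic lattice with vacancies. For every $q\ge6$ and every positive vacancy fugacity, we prove that the model has a first-order transition at which the energy, the concentration and the density of the favoured spin state all jump. The transition points form a continuous line, which runs from strong dilution to the limit of the full lattice. No parameter is assumed large. At any fixed concentration below one, the ordering temperature is strictly lower than that of the localized Potts model. For $q=6$ at half filling, the system separates into solid and gas for $T\le0.56$ and has no solid phase for $T\ge1.13$.

## I. Introduction

A first-order transition is usually easier to observe than to prove. For the nearest-neighbour Potts model in three dimensions, contour methods require a large number $q$ of states [1,2]. Comparison with mean-field theory requires a high dimension [3].

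Bailly-Reyre, Diep and Kaufman [4] allowed Potts spins to move into empty sites, as a model of sublimation. Their mean-field calculation gives a line of first-order transitions that extends to the full lattice. Their simulations for $q=6$ support a first-order transition. At concentration $1/2$ they extrapolated a transition temperature $1.35256\pm0.004$, which they identified with the value $1.35242$ of the localized model.

In equilibrium their system is the annealed site-diluted Potts model. Chayes, Kotecký and Shlosman [5] proved phase coexistence in such models for large $q$. The system is also the Potts model with $r$ invisible states [6], with $r$ the vacancy fugacity. For that model van Enter, Iacobelli and Taati [7] proved a first-order transition when $q+r$ is sufficiently large. We know of no earlier proof for $q=6$ outside the regime of strong dilution.

Here we establish the whole first-order line for all $q\ge6$. We also show that the identification with the localized transition temperature cannot hold in equilibrium.

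The proof shows that a pure phase cannot have exactly half of its sites in the favoured state. An infrared bound says that such a phase would need many vacancies, and a positive expansion says that it has few. Using a forbidden value to force a jump goes back to Fröhlich, Simon and Spencer [8]; see also [3]. Our infrared bound extends to Potts spins with vacancies the bond-rotation bound that Qiu [9] proved for the Ising model. The expansion draws on the rank-two approximation of Bencs, Borbényi and Csikvári [10] and on loop series with nonnegative terms [11]. The main new step is to control the vacancies precisely enough for the two estimates to conflict at every dilution.

Section II defines the model and states the results. Section III proves that the value one half is forbidden. Section IV derives the phase diagram, and Section V concludes.

## II. Mobile Potts Model

### A. Hamiltonian

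A site $i\in\mathbb Z^3$ is vacant ($\sigma_i=0$) or carries a colour $\sigma_i\in\{1,\dots,q\}$. With $J=k_B=1$,
$$\mathcal H=-\sum_{\langle ij\rangle}\mathbf 1\{\sigma_i=\sigma_j\ne0\}.$$
For chemical potential $\mu$ put
$$w=e^{1/T},\qquad v=w-1,\qquad r=e^{-\mu/T}.$$
A vacancy has weight $r$, and a bond has weight $K(\sigma,\sigma')=1+v\mathbf 1\{\sigma=\sigma'\neq0\}$. We also give colour 1 an auxiliary weight $e^h$, with $h\ge0$.

Write $\eta_i^a=\mathbf 1\{\sigma_i=a\}$ and $\rho_a=\langle\eta_i^a\rangle$. The concentration is $c=1-\rho_0$. Comparing the conditional weights at one site gives
$$\rho_0\le r\rho_a\quad(a\geq1),\qquad\text{hence}\qquad c\ge q/(q+r).\tag{1}$$
Throughout, $q\ge6$ and $r>0$.

### B. Cluster representation

Expanding the bond weights gives a measure on bond configurations $\omega$ (see [7] for $h=0$):
$$\phi(\omega)\propto v^{|\omega|}\prod_C\Theta(C),\qquad \Theta(C)=e^{h|C|}+q-1+r\mathbf 1\{|C|=1\}.$$
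The product runs over clusters. Given $\omega$, the clusters choose their states independently, with the weights displayed in $\Theta$. In particular $\rho_1\ge\rho_2=\dots=\rho_q$.

Given the other bonds, the odds that a bond is open are $v$ if its ends are already connected. If it joins distinct clusters, the odds are $v\Theta(C\cup C')/[\Theta(C)\Theta(C')]$. These odds are at most $v$. They increase with $\omega$ and $v$ and decrease with $r$. Hence the FKG inequality and the comparison of boundary conditions hold.

At $h=0$, the following facts follow from monotonicity, finite energy and convexity, exactly as for $r=0$ [12, Chs. 4–5].

* The free and wired limits $\phi^-\le\phi^+$ exist, are ergodic, and have at most one infinite cluster. They are the limits of either measure as $v$ is approached from below and from above, respectively.
* The one-sided derivatives of the pressure in $\ln v$ are $3\phi^\pm(\omega_e)$. They agree if and only if $\phi^-=\phi^+$. For fixed $r$, this holds for all but countably many $v$.
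* The one-sided derivatives in $\ln r$ give the concentrations $c^\pm=1-\frac r{q+r}\phi^\pm(i\text{ isolated})$.

The energy per site is $-3(w/v)\phi^\pm(\omega_e)$.

Let $M(v,r)$ be the density of colour 1 in the wired phase. It is the $\phi^+$-mean of the function equal to $1$, $1/q$ or $1/(q+r)$ according as the cluster of the origin is infinite, finite with several sites, or a single site. It increases with $v$ and decreases with $r$.

We call a phase *solid* if one colour has density above $1/2$. The model has *Potts order* if $\phi^+$ percolates. A fixed concentration $c$ corresponds to a fugacity $r$ with $c^-\le c\le c^+$.

### C. Results

Let $E(p)=2\sum_{\nu=1}^3(1-\cos p_\nu)$. Watson's integral [13] is
$$W=6\int_{[-\pi,\pi]^3}\frac{d^3p}{(2\pi)^3E(p)}=1.516386\ldots$$

**Theorem 1.** *Let $q\ge6$ and define $v_t(r)=\inf\{v:M(v,r)\ge1/2\}$. On $0<r<\infty$ this function is finite, continuous and strictly increasing, and it tends to infinity with $r$. At every point $(v_t(r),r)$,*
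$$M(v_t-,r)<\tfrac12<M(v_t+,r),\qquad \phi^-(\omega_e)<\phi^+(\omega_e),\qquad c^-<c^+.$$

**Theorem 2.** *Let $q\ge6$.*

*(a) Let $v>W$ and $\tau(v)=\frac12(1-\sqrt{1-W/v})$. If $(q+1)\tau<1$, then $v=v_t(r)$ for some $r$, and there $c^-\le q\tau<1-\tau\le c^+$. The canonical free energy is therefore affine in $c$ on $[q\tau,1-\tau]$. For $q=6$ this coexistence interval contains $1/2$ whenever $T\le0.56$.*

*(b) For $q=6$, $c\le1/2$ and $T\ge1.13$, one has $v<v_t(r)$, so there is no solid phase.*

*(c) Let $v_{\rm loc}$ be the ordering threshold of the localized model. Potts order at concentration $c<1$ requires*
$$6\int_{v_{\rm loc}}^{v}(1+u)^5\,\frac{du}{u}\ge\ln\frac1c .$$
*Thus the ordering temperature is strictly below the localized one.*

## III. A Forbidden Density

Call $(v,r,h)$ *regular* if $h>0$ and the pressure is differentiable in $(\ln r,h)$ there. Regular points are dense by convexity. At such a point, take any infinite-volume limit of the measures on tori of even side $L$.

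Let $\mathcal S(v,r)$ be the set of weak limits of these states as the regular point tends to $(v,r,0)$. This set is nonempty. If $(v_m,r_m)\to(v,r)$, any limit of members of $\mathcal S(v_m,r_m)$ belongs to $\mathcal S(v,r)$.

We will show that no state in $\mathcal S(v,r)$ has $\rho_1=1/2$.

### A. Infrared bound

Let $f$ be a real function of the spin with $f(0)=0$. Put $f_i=f(\sigma_i)$ and $F=\sum_af(a)^2$. For neighbours $i,j$, define
$$\ell=\langle(f_i-f_j)^2\rangle,\qquad R=\Big\langle\frac{f_if_j+F/v}{K(\sigma_i,\sigma_j)}\Big\rangle .$$

**Lemma 1.** *In a state of $\mathcal S(v,r)$, the spectral measure of $f_i-\langle f\rangle$ has a density bounded by $(\ell+R)/E(p)$. For $0\le b\le1$,*
$$R+b\ell\ge\frac{2(2+b)}W\operatorname{Var}f.\tag{2}$$
*Moreover, for every real function $g$ of the spin and neighbours $i,j$,*
$$\langle g_ig_j\rangle\ge0,\qquad\langle g_ig_j/K(\sigma_i,\sigma_j)\rangle\ge0.\tag{3}$$

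*Proof.* In $\mathbb R^{q+1}$ set $\psi_0=e_0$ and $\psi_a=e_0+\sqrt v\,e_a$. Then $K(\sigma,\sigma')=\psi_\sigma\cdot\psi_{\sigma'}$.

On the torus, replace each bond weight by $\psi_{\sigma_i}\cdot U_{ij}\psi_{\sigma_j}$, where $U_{ij}=U_{ji}^{\mathsf T}$ is orthogonal. Call the resulting partition function $Z(U)$. We claim that $|Z(U)|\le Z(\mathbf 1)$.

Among the maximizers of $|Z|$, choose one with the most identity matrices. Suppose that some bond carries another matrix. Cut the torus into two halves by a pair of planes, one of which bisects that bond. Summing over the spins in each half gives
$$Z(U)=\Xi_1\cdot\Big(\bigotimes_{\text{cut bonds}}U_{ij}\Big)\Xi_2 .$$
Here $|\Xi_m|^2=Z(U^{(m)})$, where $U^{(m)}$ consists of half $m$, its mirror image, and identities on the cut bonds. By Cauchy–Schwarz, both $U^{(m)}$ are maximizers. One of them has more identities than $U$, a contradiction.

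The same decomposition with $U=\mathbf 1$ writes both expressions in (3) as squared norms.

Now put $z=v^{-1/2}\sum_af(a)e_a$ and $A=ze_0^{\mathsf T}-e_0z^{\mathsf T}$. Then
$$\psi_\sigma\cdot A\psi_{\sigma'}=f(\sigma)-f(\sigma'),\qquad \psi_\sigma\cdot A^2\psi_{\sigma'}=-f(\sigma)f(\sigma')-F/v .$$
Take $U_{ij}=\exp[t(y_i-y_j)A]$ for a real function $y$ on the torus. The coefficient of $t^2$ in $Z(U)$ must be nonpositive. Since $K=1$ whenever $f_i\ne f_j$, this says that
$$\Big\langle\Big[\sum_{\langle ij\rangle}(y_i-y_j)(f_i-f_j)\Big]^2\Big\rangle\le(\ell+R)\sum_{\langle ij\rangle}(y_i-y_j)^2 .$$
Plane waves give the stated bound at every $p\ne0$.

It remains to treat the zero mode. Let $N_a$ be the number of sites in state $a$, and let $C_i$ be the cluster of $i$. At a regular point, $N_0/L^3$ and $N_1/L^3$ converge in probability to constants. For $a,a'\ge2$, the cluster representation gives
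$$\langle(N_a-N_{a'})^2\rangle\le2\sum_i\big\langle|C_i|e^{-h|C_i|}\big\rangle=O(L^3/h).$$
Thus all empirical densities concentrate, and the zero mode contributes no variance. Since $1/E$ is integrable, the spectral bound passes to both limits in the definition of $\mathcal S$.

Put $G=\ell+R$. Integrating the bound against $1$ and against $E/3$ gives $\operatorname{Var}f\le WG/6$ and $\ell\le G/3$. Hence $R+b\ell=G-(1-b)\ell\ge(2+b)G/3$, which gives (2). ∎

For $f=\eta^1$ one has $R\le1/v$. Taking $b=0$ gives
$$\rho_1(1-\rho_1)\le\frac W{4v}.\tag{4}$$
So $\rho_1=1/2$ is possible only if $v\le W$.

### B. Positive expansion

Put $n=5$ if $q=6$, and $n=6$ if $q\ge7$. Call the colours $2,\dots,n+1$ *marked*. Call the vacancy and any remaining colours *inert*. The inert states have total weight $s=r+q-1-n>0$. Define
$$v_n=\frac{n^{2/3}}{n^{1/3}+1},\qquad\delta=v-v_n .$$
Then $v_5=1.078983\ldots$ and $v_6=1.172093\ldots$. For $v\le W$ we have $\delta<0.4375$ when $n=5$, and $\delta<0.345$ when $n=6$.

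**Lemma 2.** *If $v\le W$ and some state in $\mathcal S(v,r)$ has $\rho_1\ge1/2$, then $\delta>0$ and*
$$s\le17.2\,\delta e^{1.04\delta}\quad(n=5),\qquad s\le18.6\,\delta e^{1.12\delta}\quad(n=6).\tag{5}$$

*Proof.* Suppose that $X>1/w$ and $Y>1/n$ satisfy
$$wXY+X-Y=1+v/n.\tag{6}$$
Define the positive numbers
$$X_0=\frac{1+nX}{n+w},\quad Y_0=\frac{nY-1}{n+w},\quad\zeta=\frac{1+wY}{X+Y},\quad\zeta'=\frac{wX-1}{X+Y}.$$
They satisfy
$$\zeta+\zeta'=w,\qquad\zeta X-\zeta'Y=1,\qquad\zeta X^2+\zeta'Y^2=1+v/n .$$

Let $u$ take the values $1,X,X_0$ on colour 1, the marked colours and the inert states, respectively. Let $u'$ take the values $-1,Y,Y_0$. Direct substitution gives
$$K(\sigma,\sigma')=\zeta\,u(\sigma)u(\sigma')+\zeta'u'(\sigma)u'(\sigma')+K_o+K_* .$$
The kernel $K_o$ is supported on pairs of marked colours. There it equals
$$v\Big(\mathbf 1\{\sigma=\sigma'\}-\frac1n\Big)=\frac vn\sum_{\chi\ne1}\chi(\sigma)\overline{\chi(\sigma')},$$
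where $\chi$ runs over the characters of $\mathbb Z_n$. The kernel $K_*$ is supported on pairs of inert states. There it equals $v/(n+w)+v\mathbf 1\{\sigma=\sigma'\ne0\}$, a sum of products of nonnegative functions.

Expand every bond of the torus into these product terms. The spin sum then factorizes over sites. At a site touched by $K_o$ or $K_*$, colour 1 does not contribute, and the site factor is nonnegative by orthogonality of characters. At any other site, let $l$ be the number of incident $u'$ terms. The site factor is
$$(-1)^le^h+Q_l,\qquad Q_l=nX^{6-l}Y^l+sX_0^{6-l}Y_0^l .$$

Suppose that $Q_l\ge\xi e^h$ for $l=0,\dots,6$ and some $\xi>1$. Then all site factors are nonnegative. They remain so if colour 1 is given the extra factor $-\xi$ at the origin. Therefore $1-\rho_1-\xi\rho_1\ge0$, that is, $\rho_1\le1/(1+\xi)$.

Our choices of $X,Y$ below are continuous in $v$. So if $\min_lQ_l>1$ at $(v,r)$, every state in $\mathcal S(v,r)$ has $\rho_1<1/2$.

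Put $g=n^{-1/6}$. For $\delta\le0$, take $X=Y=\sqrt{(1+v/n)/w}$. Then $X\ge g$, so all $Q_l>1$.

For $\delta>0$, take $X=ge^{-\epsilon}$ and $Y=ge^\epsilon$. Equation (6) becomes
$$\sinh\epsilon=\kappa\delta,\qquad\kappa=\frac{g^2-1/n}{2g}.$$
The first term of $Q_l$ is $e^{(2l-6)\epsilon}$, so $Q_l>1$ for $l\ge3$. For $l\le2$, we have $Q_l>1$ as soon as
$$s>s_l:=\frac{1-e^{-(6-2l)\epsilon}}{X_0^{6-l}Y_0^l}.$$

In our range, $\epsilon\le\kappa\delta<0.1101$ for $n=5$, and $\epsilon\le\kappa\delta<0.0893$ for $n=6$. The formulas for $\sinh2\epsilon$ and $\sinh3\epsilon$ bound the numerators of $s_0,s_1,s_2$ by
$$6\kappa\delta e^{-2.85\epsilon},\qquad4\kappa\delta e^{-1.94\epsilon},\qquad2\kappa\delta e^{-\epsilon}.$$
Bounding logarithmic derivatives gives
$$X_0\ge\bar Xe^{-t\epsilon-\delta/(n+1+v_n)},\qquad Y_0\ge\bar Ye^{t'\epsilon-\delta/(n+1+v_n)},$$
where $\bar X,\bar Y$ are the values at $\delta=0$. The constants and the resulting bounds are:

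| | $n=5$ | $n=6$ |
|---|---|---|
| $\kappa$ | 0.251596 | 0.258584 |
| $\bar X,\ \bar Y$ | 0.681400, 0.398874 | 0.667028, 0.422293 |
| $t,\ t'$ | 0.7927, 1.3 | 0.8166, 1.25 |
| $s_0/\delta\le$ | $15.09e^{1.33\delta}$ | $17.62e^{1.27\delta}$ |
| $s_1/\delta\le$ | $17.18e^{1.03\delta}$ | $18.55e^{0.97\delta}$ |
| $s_2/\delta\le$ | $14.68e^{0.85\delta}$ | $14.65e^{0.74\delta}$ |

On the stated ranges of $\delta$, each $s_l$ is below the corresponding bound in (5). If (5) failed, all $Q_l$ would exceed one, and $\rho_1$ would be less than $1/2$. ∎

### C. Density of inert sites

We need a correlation inequality. Consider the zero-field model with $m\ge1$ colours on any finite graph. Given $\omega$, the probability that all sites of a set $S$ have a specified colour $a$ is $\prod_{C\cap S\ne\emptyset}\Theta(C)^{-1}$. This function increases with $\omega$ and is at least $\prod_{j\in S}\Theta(C_j)^{-1}$. The FKG inequality therefore gives
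$$\Big\langle\prod_{j\in S}(1+v\eta_j^a)\Big\rangle\ge\prod_{j\in S}\big(1+v\langle\eta_j^a\rangle\big),\qquad\langle\eta_j^a\rangle\ge\frac1{m+r}.\tag{7}$$
All the expectations in (7) increase when the graph is enlarged.

**Lemma 3.** *If a state in $\mathcal S(v,r)$ has $\rho_1=1/2$, its density $\rho_*$ of inert sites is at most*
$$\bar\rho(\delta)=\begin{cases}\min(0.9\delta,\ 0.04+0.7\delta),&n=5,\\ \min(0.035+\delta,\ 0.065+0.8\delta),&n=6.\end{cases}$$

*Proof.* By (4), $v\le W$, so Lemma 2 applies.

*Case $n=6$.* By (1), $\rho_*\le s\rho_2$. Also $\rho_*+6\rho_2=1/2$. From (5) we have $s\le18.6\delta/(1-1.12\delta)$. Hence
$$2\rho_*\le\frac s{s+6}\le\frac{3.1\delta}{1+1.98\delta}.$$
The last expression is below both $0.07+2\delta$ and $0.13+1.6\delta$, because the corresponding quadratics have negative discriminants.

*Case $n=5$.* Here $q=6$, $s=r$ and $\rho_*=\rho_0$. Work first on the torus, conditioned on $\sigma_i=0$. This amounts to deleting the site $i$. Write $\langle\cdot\rangle_0$ for the conditioned measure, and put $p_a=\langle\eta_j^a\rangle_0$ for a neighbour $j$ of $i$.

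Let $B$ be the set of sites that are not of colour 1. Its weight is $e^{h|B^c|}w^{e(B^c)}Z_B$. Here $e(B^c)$ counts the bonds inside $B^c$, and $Z_B$ is the zero-field partition function on $B$ with five colours and vacancies. For $j\notin B$,
$$\frac{Z_{B\cup\{j\}}}{Z_B}=r+5\Big\langle\prod_{j'\in B,\ j'\sim j}(1+v\eta^2_{j'})\Big\rangle_B .$$
This ratio increases with $B$, so the law of $B$ satisfies the FKG lattice condition.

For colour 1 we apply this FKG inequality directly. For colour 2 we first apply (7) given $B$, and then FKG for $B$. In both cases,
$$\frac{r\rho_a}{\rho_0}=e^{h\mathbf 1\{a=1\}}\Big\langle\prod_{j\sim i}(1+v\eta_j^a)\Big\rangle_0\ge(1+vp_a)^6 .$$
Moreover $p_0\le rp_2$, so $1\le p_1+(5+r)p_2$.

These inequalities pass to the limit. With $\rho_1=1/2$ and $x=2\rho_0$, they give
$$v\le\alpha-1+(5+r)(\gamma-1),\qquad\alpha^6=\frac rx,\quad\gamma^6=\frac{r(1-x)}{5x},\quad\gamma\ge1.\tag{8}$$

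Suppose first that $\delta\le0.2$ and $x>1.8\delta$. By (5),
$$\alpha^6<\frac{17.2}{1.8}e^{1.04\delta},\qquad\gamma^6<\frac{17.2}9e^{1.04\delta}(1-1.8\delta)\le\frac{17.2}9(1-0.76\delta-1.33\delta^2).$$
Use chords for the exponentials and concavity for the sixth root. This gives
$$\alpha-1<0.457+0.26\delta,\quad\gamma-1<0.114-0.14\delta-0.24\delta^2,\quad r\le17.2\delta+20\delta^2 .$$
Then (8) implies $v<1.027+1.521\delta-1.328\delta^2$. This is less than $1.0789+\delta$ for every $\delta$, a contradiction.

Suppose next that $0.2\le\delta\le0.4375$ and $x>0.08+1.4\delta$. Insert this bound and (5) into $\alpha^6$ and $\gamma^6$. The logarithms of the resulting upper bounds are concave in $\delta$. Their tangents at $\delta=1/4$ give
$$\alpha<1.533\,e^{0.2974(\delta-1/4)},\qquad\gamma<1.0674\,e^{-0.112(\delta-1/4)}.$$
These functions and the bound (5) are convex. Checking the two ends of the interval therefore gives
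$$\alpha-1<0.418+0.47\delta,\quad\gamma-1<0.098-0.12\delta,\quad5+r<2.8+32.2\delta .$$
Then (8) implies $v<0.6924+3.29\delta-3.864\delta^2$. This is again less than $1.0789+\delta$ for every $\delta$, a contradiction. ∎

### D. The two estimates conflict

**Lemma 4.** *No state in $\mathcal S(v,r)$ has $\rho_1=1/2$.*

*Proof.* Suppose that there is such a state, and write $\rho=\rho_*$. Let $f$ equal $1$ on colour 1, $-k$ on the marked colours, and $0$ on the inert states. Then
$$F=1+nk^2,\qquad\operatorname{Var}f=\tfrac14(1+k)^2-k\rho-k^2\rho^2 .$$

Let $P_{11},P_{1o},P_{1*},\dots$ be the probabilities of ordered pairs of types on a bond, where $o$ means marked and $*$ means inert. We use (3) twice.

* The first inequality, with $g=\mathbf 1_{\rm inert}-\rho$, gives $P_{**}\ge\rho^2$. Thus $P_{1*}+P_{o*}\le\rho(1-\rho)$.
* The second, with $g=\eta^2-\eta^3$, shows that two neighbouring marked sites have equal colours with conditional probability at least $w/(n+v)$.

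Put $c_1=nk^2/w$ and $c_2=1/(n+v)$. Evaluating $R$ and $\ell$ type by type gives
$$R\le F/v-c_1P_{11}-2kP_{1o}-c_2P_{oo},\qquad\ell=2(1+k)^2P_{1o}+2P_{1*}+2k^2P_{o*}.$$
Choose $b$ and $\lambda$ with
$$c_1+c_2+2b(1+k)^2\le2k,\qquad\lambda\ge\max(c_1+2b,\ c_2+2bk^2).\tag{9}$$
Substitute $P_{11}=\frac12-P_{1o}-P_{1*}$ and $P_{oo}=\frac12-\rho-P_{1o}-P_{o*}$. Then (2) implies $D(\delta,\rho)\le0$, where
$$D=\frac{2(2+b)}W\Big[\frac{(1+k)^2}4-k\rho-k^2\rho^2\Big]-\frac{1+nk^2}v+\frac{nk^2}{2w}+\frac{\frac12-\rho}{n+v}-\lambda\rho(1-\rho).$$
The function $D$ decreases in $\rho$ on $[0,1/2]$. By Lemma 3, it suffices to show that $D(\delta,\bar\rho(\delta))>0$.

We use three sets of parameters. Each set applies between the first and last values of $\delta$ listed for it. The values of $D$ are computed with $W$ replaced by the larger number $1.5164$.

| $n$ | $k$ | $b$ | $\lambda$ | $\delta$ | $\bar\rho$ | $D>$ |
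|---|---|---|---|---|---|---|
| 5 | 1/4 | 0.059 | 0.269 | 0 | 0 | 0.0017 |
| | | | | 0.1 | 0.09 | 0.0010 |
| 5 | 1/5 | 0.05 | 0.192 | 0.1 | 0.09 | 0.0024 |
| | | | | 0.2 | 0.18 | 0.0007 |
| | | | | 0.4375 | 0.34625 | 0.0016 |
| 6 | 1/6 | 0.043 | 0.163 | 0 | 0.035 | 0.0033 |
| | | | | 0.15 | 0.185 | 0.0031 |
| | | | | 0.345 | 0.341 | 0.0036 |

Conditions (9) hold at the left end of each range. They hold throughout it because $c_1$ and $c_2$ decrease with $v$.

Between consecutive listed values of $\delta$, the function $\bar\rho$ is affine with slope in $(0,1]$. Along such a segment the first term of $D$ is concave. The second derivative of the second term is at most $-2(7/6)/1.52^3<-0.66$. Those of the last three terms are at most $0.04$, $0.061$ and $0.538$.

Hence $D$ is concave on each segment. It is positive at the ends, so it is positive throughout. ∎

## IV. Phase Diagram

### A. Transition

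**Lemma 5.** *If $\phi^-=\phi^+$ at $(v,r)$, every state in $\mathcal S(v,r)$ has $\rho_1=M(v,r)$.*

*Proof.* Include the bond variables in the limits that define the state. Inside a fixed box, the torus measure lies between the free and wired measures of that box with the same parameters. The limiting bond law therefore lies between $\phi^-$ and $\phi^+$, and so equals $\phi^+$.

There is thus at most one infinite cluster, of density $\theta$. The finite clusters are coloured independently with the zero-field weights. Almost surely, the colour of the infinite cluster has density $M$, and every other colour has density $M-\theta$. If $\theta=0$ we are done.

Suppose that $\theta>0$. By Lemma 1, the spectral measure of $\eta^1-\rho_1$ has no atom, so the density of colour 1 is almost surely constant. The infinite cluster therefore has colour 1 with probability zero or one. Probability zero would contradict $\rho_1\ge\rho_a$ for all $a\ge1$. ∎

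We also need to compare the effects of $v$ and $r$. In a wired box at $h=0$, let $I_i$ be the event that $i$ is isolated, and let $N$ count the sites that are not isolated. For an increasing function $H$ and a bond $e\ni i$, monotonicity gives
$$-\operatorname{Cov}(H,\mathbf 1_{I_i})\ge\phi(I_i)\,[\phi(H)-\phi(H\mid\omega_e=0)]=\phi(I_i\mid\omega_e=0)\operatorname{Cov}(H,\omega_e).$$
Each bond is closed with conditional probability at least $1/w$. Averaging over the six bonds at $i$ and summing over $i$, we obtain
$$\operatorname{Cov}(H,N)\ge\frac1{6w^5}\operatorname{Cov}(H,|\omega|).\tag{10}$$

*Proof of Theorem 1.* The one-site bound $M\le w^6/(w^6+q-1+r)$ shows that $v_t>0$, and that $v_t\to\infty$ as $r\to\infty$.

If $v>W$, a state of $\mathcal S$ with $\rho_1\le1/2$ has $\rho_1\le\tau(v)$ by (4). It therefore has $c\le q\tau(v)$. For large $v$ this contradicts (1). By Lemma 5, $v_t$ is finite.

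Approach $v_t$ from below and from above through points where $\phi^-=\phi^+$. By Lemma 5 and compactness, $\mathcal S(v_t,r)$ contains two states $\nu^-$ and $\nu^+$ with
$$\rho_1(\nu^-)=M(v_t-,r)\le\tfrac12\le M(v_t+,r)=\rho_1(\nu^+).$$
Their concentrations are $c^-$ and $c^+$. By Lemma 4, both inequalities are strict. Lemma 5 then forces $\phi^-\ne\phi^+$ at $v_t$, so the energy jumps.

Next take $H=|\omega|$ in (10). Its two covariances are the derivatives of $\phi(N)$ and $\phi(|\omega|)$ with respect to $\ln v$. Integrate across $v_t$, divide by the volume, enlarge the box, and then shrink the interval. This gives
$$c^+-c^-\ge\frac r{q+r}\,\frac{\phi^+(\omega_e)-\phi^-(\omega_e)}{2w^5}>0 .$$

The function $v_t$ is nondecreasing by monotonicity. It cannot be constant on an interval, because the pressure would then have uncountably many corners as a convex function of $\ln r$.

Finally, for $r'>r$ put $v'=v[(q+r')/(q+r)]^2$. The bond odds at $(v',r')$ dominate those at $(v,r)$, so
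$$M(v',r')\ge M(v,r)-(r'-r)/q^2 .$$
Since $M<1/2$ for $v<v_t$ and $M>1/2$ for $v>v_t$, this inequality and monotonicity give the continuity of $v_t$. ∎

For $q=6$, Lemma 2 also gives $v_t>v_5$. The whole line thus lies below $T=1.367$, in agreement with the numerical value $1.35242$ for the full lattice.

### B. Effect of concentration

*Proof of Theorem 2.*

(a) Choose $r$ so small that $q/(q+r)>q\tau(v)$. If $v_t(r)\ge v$, the state $\nu^-$ would have $c\le q\tau(v)$ by (4), contradicting (1). So $v_t(r)<v$ for small $r$. By Theorem 1, $v_t(r)=v$ for some larger $r$.

At that point, (4) gives $\rho_1(\nu^-)\le\tau$ and $\rho_1(\nu^+)\ge1-\tau$. Hence $c^-\le q\tau$ and $c^+\ge1-\tau$. The canonical free energy is the Legendre transform of the pressure, so it is affine on $[c^-,c^+]$.

For $q=6$, the condition $6\tau\le1/2$ is equivalent to $v\ge36W/11$. This holds for $T\le0.56$.

(b) Suppose that $v\ge v_t(r)$. Since $T\ge1.13$, we have $v_t<1.4229$. Lemma 2, applied to $\nu^+$, gives $v_t>1$ and
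$$r\le17.2\,(0.344)\,e^{1.04\times0.344}<8.5 .$$
Apply (7), with six colours, to a free box from which one interior site has been removed. It yields
$$\frac{c^-}{1-c^-}\ge\frac6r\Big(1+\frac v{6+r}\Big)^6>\frac6{8.5}\Big(1+\frac1{14.5}\Big)^6>1 .$$
This contradicts $c^-\le c\le1/2$.

(c) Put $t=\ln(1+r/q)$. The weight of $\omega$ is that of the localized model multiplied by $e^{-tN}$. By (10), the probability of any increasing event is nonincreasing along the curves
$$dt=6w^5\,d\ln v$$
in the direction of increasing $v$. Apply this to the event that the origin is connected to the boundary of a wired box.

There is no percolation on a curve that starts from $t=0$ at some $v<v_{\rm loc}$. By monotonicity, there is none at larger $t$ either. Potts order therefore requires
$$t\le6\int_{v_{\rm loc}}^v(1+u)^5\,\frac{du}u .$$
By (1), $t\ge\ln(1/c)$. ∎

## V. Conclusion

For every $q\ge6$, the mobile Potts model on the cubic lattice has a continuous line of first-order transitions that covers all vacancy fugacities. This proves, for the nearest-neighbour model, the first-order line found in mean-field theory in [4]. The concentration jumps along the entire line, however rare the vacancies are.

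At fixed concentration, the solid coexists with a less dense phase at low temperature. For $q=6$ and $c=1/2$, the highest temperature of this coexistence lies between $0.56$ and $1.13$. The value $1.35256$ extrapolated in [4] is therefore not the equilibrium sublimation temperature.

We have not shown that Potts order is absent all the way up to the line on its less dense side, nor that the pressure has no other singularity. The cases $q\le5$ and the kinetics of surface evaporation are also outside the present argument.
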